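\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\HFK}{HFK}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

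\title{Optimal rank bounds for categorified link invariants from fractional Dehn twist coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every tuple of rational numbers, we find the smallest possible rank of the next-to-top link Floer homology of a fibered link with those fractional Dehn twist coefficients. The answer comes from an exact formula for this rank. We also find, up to an additive error of $3$, the smallest possible rank of the next-to-top annular Khovanov homology of a closed $n$-braid whose fractional Dehn twist coefficient has integer part $k$. It grows like $2k^2$ until $k$ reaches $n/2$, and linearly with slope $4\lfloor n/2\rfloor$ afterwards. Both results strengthen theorems of Binns and Hubbard.
\end{abstract}
\maketitle

\section{Introduction}

How much homology is forced on a link by the twisting of its monodromy? Hedden and Mark showed that the Heegaard Floer homology of a $3$-manifold bounds the fractional Dehn twist coefficients of its fibered knots~\cite{HM}. Binns and Hubbard recently proved bounds of this kind for link Floer homology and annular Khovanov homology, and suggested that better ones should exist~\cite{BH}. We find the best possible bound for the first invariant, and the best possible bound up to a constant for the second. All coefficients are in $\F=\Z/2\Z$.

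Let $\Sigma$ be a compact, connected, oriented surface of genus $g$ with $m\geq1$ boundary components, other than a disk or an annulus. Let $\phi$ be a diffeomorphism of $\Sigma$ fixing $\partial\Sigma$ pointwise, with fractional Dehn twist coefficients $c_1,\dots,c_m\in\Q$. The binding of the open book $(\Sigma,\phi)$ is a fibered link in a closed $3$-manifold $Y_\phi$. Its top Alexander grading is $G=g+m-1$, and we put
\[
r(\phi):=\rank\widehat{\HFL}(Y_\phi,\partial\Sigma,[\Sigma],1-G)=\rank\widehat{\HFL}(Y_\phi,\partial\Sigma,[\Sigma],G-1).
\]
The main theorem of Binns and Hubbard~\cite[Theorem 1.1]{BH} is the inequality
\begin{equation}\label{eq:BH}
r(\phi)\geq\Big\lceil\frac m2\Big\rceil+2\sum_{i=1}^m\max\{\lfloor|c_i|\rfloor-1,0\}.
\end{equation}
Our main result is its optimal form.

\begin{theorem}\label{thm:main}
Let $z$ be the number of indices $i$ with $c_i\in\Z$. If $\Sigma$ is not a pair of pants, then
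\begin{equation}\label{eq:main}
r(\phi)\geq m+\Big\lceil\frac z2\Big\rceil+2\sum_{i=1}^m\max\{\lceil|c_i|\rceil-1,0\}.
\end{equation}
For every $m\geq1$ and every $(c_1,\dots,c_m)\in\Q^m$, equality holds for some $(\Sigma,\phi)$ of positive genus with these coefficients.

If $\Sigma$ is a pair of pants, then $r(\phi)$ is one more than the right side of~\eqref{eq:main} when the $c_i$ are all positive or all negative, and one less otherwise.
\end{theorem}

The right side of~\eqref{eq:main} exceeds that of~\eqref{eq:BH} by $\lfloor m/2\rfloor+\lceil z/2\rceil+2\#\{i:c_i\notin\Z,\ |c_i|>1\}$. So~\eqref{eq:BH} can be attained only when $m=1$ and $0<|c_1|<1$. Theorem~\ref{thm:main} rests on an exact formula, whose terms are non-negative integers read off from the Nielsen--Thurston form of $\phi$ (Definition~\ref{def:terms}).

\begin{theorem}\label{thm:formula}
$r(\phi)=m+N(\phi)+2\iota(\phi)+2\coh(\phi)$.
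\end{theorem}

The analysis behind this formula is due to others. Ni~\cite{Ni}, following Baldwin, Hu and Sivek~\cite{BHS}, and independently Ghiggini and Spano~\cite{GS}, related the next-to-top knot Floer homology of a fibered knot to symplectic Floer homology. Cotton-Clay computed the latter~\cite{CC}, extending work of Gautschi~\cite{Ga}. For knots the formula is implicit in these papers, and Baldwin, Ni and Sivek used the same combination to detect right-veering monodromy~\cite{BNS}. What we add is the passage to links, the optimal inequality, and the examples attaining it.

The bound $r(\phi)\geq m$ was known for knots~\cite{BVV} and for links in rational homology spheres~\cite{BD}. For knots, a bound in terms of $c_1$ was first noted by Baldwin; see~\cite[Section 1]{BH}. Related computations appear in~\cite{Ch} for fibered positive links and in~\cite{Vi} for boundary Dehn twists.

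Now let $\beta$ be an $n$-braid with fractional Dehn twist coefficient $c(\beta)$, and let $k=\lfloor|c(\beta)|\rfloor$. Using double branched covers, Binns and Hubbard bound $\rank\AKh(\widehat\beta,n-2)$ below by $\max\{4k-2,2\}$ for even $n$ and by $\max\{2\lfloor k/2\rfloor,2\}$ for odd $n$~\cite[Theorem 1.2]{BH}. The true growth is much faster. Set $\nu=\lfloor n/2\rfloor$ and
\[
F_n(k):=\begin{cases}2k^2&\text{if }k\leq\nu,\\ 4\nu k-2\nu^2&\text{if }k\geq\nu.\end{cases}
\]

\begin{theorem}\label{thm:akh}
Let $n\geq2$ and $k\geq1$. Every $n$-braid $\beta$ with $|c(\beta)|\geq k$ satisfies
\[
\rank\AKh(\widehat\beta,n-2)\geq F_n(k).
\]
There is an $n$-braid with $c(\beta)=k$ for which this rank is at most $F_n(k)+3$.
\end{theorem}

Note that $F_n(k)\geq F_2(k)=4k-2$ for all $n$. The proof uses no Floer homology, so it also answers~\cite[Question 7.1]{BH}. It starts from the theorem of Auroux, Grigsby and Wehrli that this group is the Hochschild homology of a Khovanov--Seidel bimodule~\cite{AGW,KS}. We borrow three further ideas. The first is to compare with infinite twists, as Rozansky does~\cite{Ro}. The second is to view the full twist as a Serre functor, as Mazorchuk and Stroppel do~\cite{MS}. The third is to reach model braids by deleting positive crossings from a Dehornoy positive word, as in~\cite{Pl,FH}.

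\subsection*{Outline} Sections~\ref{sec:top} and~\ref{sec:floer} collect the topological and Floer-theoretic input. Theorems~\ref{thm:main} and~\ref{thm:formula} are proved in Section~\ref{sec:hfl}, and Theorem~\ref{thm:akh} in Section~\ref{sec:akh}. Section~\ref{sec:ex} contains examples and questions.

\section{Topological Background}\label{sec:top}

\subsection{Standard forms and fractional Dehn twist coefficients}

In this subsection $\Sigma$ may be closed, but $\chi(\Sigma)<0$. Choose disjoint annuli consisting of a collar of each boundary component and a neighborhood of each canonical reducing curve of $\phi$. The complementary subsurfaces are the \emph{pieces}; they have negative Euler characteristic. After an isotopy rel boundary, $\phi$ permutes the annuli and the pieces, and has the following \emph{standard form}; see~\cite[Section 2.2]{BNS}.

On a piece that is mapped to itself, $\phi$ is periodic or pseudo-Anosov. The piece is \emph{fixed} if $\phi$ is the identity on it. A periodic piece with an unrotated boundary circle is fixed.

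An annulus that is mapped to itself either has its two sides exchanged or is a \emph{twist annulus}. On a twist annulus $[0,1]\times\R/\Z$, the map is $(s,\theta)\mapsto(s,\theta+\tau(s))$ with $\tau$ affine. Modulo $1$, the numbers $\tau(0)$ and $\tau(1)$ are the angles by which the adjacent boundary circles, or their prongs, are rotated. The \emph{twist} of the annulus is $\tau(1)-\tau(0)$, with signs chosen so that a right-handed Dehn twist has twist $1$. The $i$th collar is a twist annulus with $\tau=0$ on $\partial\Sigma$, and its twist is the \emph{fractional Dehn twist coefficient} $c_i$.

\begin{definition}\label{def:terms}
Let $\iota(\phi)$ be the sum, over all twist annuli including the collars, of the number of integers strictly between $\tau(0)$ and $\tau(1)$.

Call a fixed piece \emph{coherent} if its adjacent annuli all have positive twist or all have negative twist. Let $\coh(\phi)$ be the number of coherent pieces.

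Let $N(\phi)$ be the sum of the following contributions from the pieces and annuli mapped to themselves.
\begin{enumerate}
\item A fixed piece $S$ contributes $-\chi(S)$.
\item Any other periodic piece contributes its number of fixed points.
\item A pseudo-Anosov piece contributes $1$ for each interior fixed point whose prongs are rotated, $p-1$ for each interior fixed point with $p\geq2$ unrotated prongs, and $p$ for each invariant boundary circle with $p\geq1$ unrotated prongs.
\item An annulus whose sides are exchanged contributes $2$.
\end{enumerate}
\end{definition}

\subsection{Braids with non-negative twisting}

Let $\Br_n$ be the mapping class group of the $n$-punctured disk $D$, with right-veering generators $\sigma_i$. For $r\leq n$, regard $\Br_r$ as the subgroup generated by $\sigma_1,\dots,\sigma_{r-1}$, and let $\Delta_r$ be its half twist. Write $\Delta=\Delta_n$. We have $c(\Delta^2\beta)=c(\beta)+1$. Mirroring negates $c$, and $c$ vanishes on $\Br_{n-1}$.

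\begin{lemma}\label{lem:word}
If $\alpha\in\Br_n$ has $c(\alpha)\geq0$, then for some $1\leq r\leq n-1$, a conjugate of $\alpha$ is given by a word in which $\sigma_r^{-1}$ does not occur.
\end{lemma}

\begin{proof}
Consider embedded arcs starting at a base point on $\partial D$, and write $a<b$ if $b$ is strictly to the right of $a$. A braid that sends the standard arc to the first puncture weakly to the right has a word without $\sigma_1^{-1}$~\cite{FGRRW}. The braid group acts transitively on arcs ending at a puncture. We may therefore assume that $\alpha(a)<a$ for all such arcs $a$.

Suppose that $b<\alpha(b)$ for an arc $b$ ending on $\partial D$. Put these two arcs in minimal position, and follow $\alpha(b)$ until it first returns to $b$. This segment and an initial segment of $b$ bound a disk, which contains a puncture by minimality. An arc $a$ in that disk ending at the puncture satisfies $b<a<\alpha(b)$. Then $a<\alpha(b)<\alpha(a)$, a contradiction.

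Thus $\alpha$ is left-veering, and so $c(\alpha)=0$. A pseudo-Anosov piece with coefficient zero along a boundary component sends arcs strictly to both sides there~\cite[Proposition 3.1]{HKM}, \cite[Section 2.2]{BNS}. Hence the piece next to $\partial D$ is fixed. It follows that $\alpha$ fixes a properly embedded arc separating the punctures into two non-empty sets. A conjugate of $\alpha$ then has a word without $\sigma_r^{\pm1}$ for some $r$.
\end{proof}

\section{Heegaard Floer Preliminaries}\label{sec:floer}

An $m$-component link $L\subset Y$ has a \emph{knotification} $\kappa(L)\subset Y\#^{m-1}(S^1\times S^2)$. Its knot Floer homology is $\widehat{\HFL}(Y,L)$ with the single Alexander grading; see~\cite[Section 2.1]{OS1}, \cite{OS2} and~\cite[Section 1]{BH}. If $L$ is the binding of $(\Sigma,\phi)$, then $\kappa(L)$ is a fibered knot of genus $G$. Its fiber is obtained by joining the boundary components of $\Sigma$ with $m-1$ bands, and its monodromy is $\phi$ extended by the identity.

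We need two results on the symplectic Floer homology $\HF^{\mathrm{symp}}$ of a mapping class of a closed surface. The first is established in the proof of~\cite[Theorem 1.2]{Ni}, in Section 4 of that paper.

\begin{theorem}[Ni]\label{thm:Ni}
Let $K$ be a fibered knot in a closed oriented $3$-manifold, with fiber $F$ and with monodromy $\varphi$ that is not left-veering. There is a surface $E$ with connected boundary and a monodromy $\psi$ of $E$ such that the map $\varphi\cup\psi$ of the closed surface $F\cup_\partial E$ satisfies
\[
\dim\HF^{\mathrm{symp}}(\varphi\cup\psi)=\rank\widehat{\HFK}(K,[F],g(F)-1)-1.
\]
The piece of $\psi$ next to $\partial E$ is periodic without fixed points, the rest of $E$ consists of three subsurfaces that $\psi$ permutes cyclically, and $0<|c(\psi)|<1$.
\end{theorem}

Here $\psi$ is the monodromy of the mirror of a $(3,3\ell+1)$-cable, so $|c(\psi)|=1/(9\ell+3)$.

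The second result is~\cite[Theorem 4.16]{CC}, in the corrected form~\cite[Theorem 1.3]{Ni}.

\begin{theorem}[Cotton-Clay]\label{thm:CC}
A reducible mapping class $h$ of a closed surface of genus at least two has
\[
\dim\HF^{\mathrm{symp}}(h)=N(h)+2\iota(h)+2\coh(h).
\]
\end{theorem}

Those references state the result as a direct sum, so we explain the translation.
\begin{itemize}
\item A fixed piece $S$ that does not directly abut a pseudo-Anosov piece contributes $H_*(S,\partial_-S)$, where $\partial_-S$ consists of the circles next to twists of one sign. This has dimension $-\chi(S)+2$ if $S$ is coherent, and $-\chi(S)$ otherwise.
\item If $S$ abuts pseudo-Anosov pieces across annuli of twist zero, with $q$ prongs in all, then its summand has dimension $-\chi(S)+q$ and includes the generators on those boundary circles.
\item Each integer counted by $\iota$ gives a fixed annulus between two twist regions of the same sign. This contributes $H_*(S^1)$.
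\item The remaining summands have zero differential. Their generators are counted by the remaining terms of $N$.
\end{itemize}

\section{The rank of link Floer homology}\label{sec:hfl}

\subsection{The exact formula}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $K$ be the connected sum of $\kappa(\partial\Sigma)$ with both the right-handed and the left-handed trefoil. Its fiber is
\[
F=\Sigma\cup F_+\cup F_-\cup P,
\]
where $F_\pm$ are the trefoil fibers and $P$ is a sphere with $m+3$ holes. One boundary circle of $P$ is $\partial F$, and the others are glued to $\Sigma$ and $F_\pm$. The monodromy $\varphi$ is $\phi$ on $\Sigma$, the trefoil monodromies on $F_\pm$, and the identity on $P$. Because of the trefoils, it is neither left-veering nor right-veering.

The top group of a fibered knot has rank one, and so does the next-to-top group of a trefoil. By the K\"unneth formula, the next-to-top group of $K$ has rank $r(\phi)+2$. Theorem~\ref{thm:Ni} then gives
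\[
\dim\HF^{\mathrm{symp}}(h)=r(\phi)+1,\qquad h=\varphi\cup\psi.
\]

The trefoil monodromies are periodic without fixed points and have coefficients $\pm1/6$. Thus $F_+$, $F_-$ and $E$ contribute nothing to $N(h)$, $\iota(h)$ or $\coh(h)$.

The standard form of $h$ on $\Sigma\cup P$ is that of $\phi$ together with the fixed piece $P$, with one exception: a fixed piece of $\phi$ next to a collar of twist zero merges with $P$. Such a piece was not coherent. The fixed piece containing $P$ is not coherent either, since it meets annuli of twists $1/6$ and $-1/6$. Euler characteristics add under merging, and $-\chi(P)=m+1$. Therefore
\[
N(h)=N(\phi)+m+1,\qquad\iota(h)=\iota(\phi),\qquad\coh(h)=\coh(\phi).
\]
The formula now follows from Theorem~\ref{thm:CC}.
\end{proof}

\subsection{The rank bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}: the inequality]
The $i$th collar contributes $\max\{\lceil|c_i|\rceil-1,0\}$ to $\iota(\phi)$. It remains to prove that $N(\phi)\geq z/2$.

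If $c_i\in\Z$, the piece next to the $i$th collar has an unrotated boundary circle, so it is pseudo-Anosov or fixed. In the first case that circle contributes at least $1$ to $N(\phi)$.

Next let $S$ be a fixed piece meeting $z_S$ collars. It contributes
\[
-\chi(S)\geq\max\{1,z_S-2\}.
\]
This is at least $z_S/2$ unless $z_S=3$ and $\chi(S)=-1$. In that case $S$ is a pair of pants bounded by three collars, so $\Sigma$ is a pair of pants. Summing over the pieces proves~\eqref{eq:main}.

If $\Sigma$ is a pair of pants, then $\phi$ is a product of boundary twists, so $m=z=3$ and $N(\phi)=1$. Moreover $\coh(\phi)$ is $1$ if the $c_i$ are all positive or all negative, and $0$ otherwise. Theorem~\ref{thm:formula} gives the stated value.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:main}: equality]
Given $(c_1,\dots,c_m)$, we build $\phi$ in standard form from three kinds of pieces.

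\emph{Non-integer coefficients.} Suppose $c_i$ has denominator $q\geq2$. Take a $\Z/q$ cover of the twice-holed torus in which the boundary circles have monodromies $1$ and $-1$. It has two boundary circles. Some generator of the deck group rotates the first by $c_i$ modulo $1$; this generator has no fixed points. Attach a collar of twist $c_i$ to the first circle and leave the second free.

\emph{Integer coefficients.} Group these into pairs, with one left over if $z$ is odd. For each pair, take a fixed pair of pants, attach collars with the two given twists, and leave the third circle free. For a leftover coefficient, take a fixed pair of pants with one collar and two free circles.

\emph{The center.} Let $b\geq1$ be the number of free circles. Take a $\Z/6$ branched cover of the sphere with $b$ holes, having monodromy $1$ around each hole, $2$ around each of $b$ branch points, and $3$ around each of $b$ more. It exists because $b(1+2+3)=0$ in $\Z/6$. It is connected, has $b$ boundary circles, and has genus $6b-5$. A generator of the deck group has no fixed points and rotates each boundary circle by $\pm1/6$.

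Join each free circle to a boundary circle of the center by a twist annulus. At a piece of the first kind, both rotation angles are non-zero modulo $1$, so we can take $\tau$ with values in $(0,1)$. If this $\tau$ is constant, the two pieces merge into one periodic piece, still without fixed points.

At a pair of pants, $\tau$ starts at $0$, and we can make it end in $(0,1)$ or in $(-1,0)$ as we please. Choose these signs so that no pair of pants is coherent.

The result is a connected surface of positive genus with the prescribed coefficients. It has $N(\phi)=\lceil z/2\rceil$ and $\coh(\phi)=0$, and only the collars contribute to $\iota(\phi)$. By Theorem~\ref{thm:formula}, equality holds in~\eqref{eq:main}.
\end{proof}

\section{Annular Khovanov homology}\label{sec:akh}

\subsection{An algebraic model}

Let $\Lambda=\F[y]/(y^n)$ and $X=\bigoplus_{a=1}^n\Lambda/(y^a)$. Let $B=\End_\Lambda(X)$ be the Auslander algebra of $\Lambda$, with idempotents $e_1,\dots,e_n$. Put $e=e_n$, so that $eBe=\Lambda$ and $Be=X$. A superscript $(r)$ means that $n$ has been replaced by $r$.

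The quiver of $B$ has an arrow in each direction between consecutive vertices. The loop of length two at $1$ vanishes, and the two such loops at $a$ agree for $1<a<n$. We grade $B$ by \emph{weight}, giving each arrow weight $1/2$; then the central element $y$ has weight $1$. The simple left modules have linear resolutions
\begin{equation}\label{eq:res}
0\to Be_a\to Be_{a-1}\oplus Be_{a+1}\to Be_a\to S_a\to0\quad(a<n),\qquad
0\to Be_{n-1}\to Be_n\to S_n\to0,
\end{equation}
where $e_0=0$, and likewise on the right~\cite[Proposition 3.1]{IZ}. In particular $B$ has global dimension at most two, and $\Tor^B_*(S_a,S_b)=0$ for $|a-b|\geq2$. Write $S_{ab}$ for the one-dimensional bimodule $S_a\otimes_\F S_b$.

We work in the bounded derived category of graded bimodules. An unadorned $\otimes$ is the derived tensor product over $B$. The shift $[j]$ raises homological degree and $\{w\}$ raises weight. The dimension of a complex means the total dimension of its homology.

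For $i<n$, the ideal $I_i=\ker(B\to S_{ii})$ is an invertible bimodule. The assignment $\sigma_i\mapsto I_i$ extends to a homomorphism $\beta\mapsto M_\beta$ from $\Br_n$ to invertible bimodule complexes. For a reduced word in the symmetric group, multiplication identifies the derived tensor product of the $I_i$ with their product as ideals. See~\cite{IZ} and~\cite[Proposition 6.3]{Ge}.

\begin{proposition}\label{prop:HH}
$\rank\AKh(\widehat\beta,n-2)=\dim\HH_*(B,M_\beta)$.
\end{proposition}

\begin{proof}
By~\cite[Theorem 5.1]{AGW}, the left side is $\dim\HH_*(A,\mathcal M_{\bar\beta})$, where $\bar\beta$ is the mirror of $\beta$. Here $A$ is the Khovanov--Seidel algebra with vertices $0,\dots,n-1$, and $\mathcal M_{\sigma_i}$ is the cone of the multiplication map $P_i\otimes_\F{}_iP\to A$.

By~\eqref{eq:res}, $B$ is Koszul. Its quadratic dual is $A$, with vertex $a$ corresponding to vertex $n-a$. So the derived endomorphism algebra of $\bigoplus S_a$ is formal, and is $A$ with its arrows placed in cohomological degree one. This regrading does not affect total dimensions.

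The simple modules generate the derived category of $B$, so we obtain a derived Morita equivalence taking $P_{n-a}$ to $S_a$~\cite{Ke}. Conjugation by it preserves tensor products and Hochschild homology. It takes $\mathcal M_{\sigma_{n-i}}$ to the cone of the evaluation map $S_i\otimes_\F\RHom_B(S_i,B)\to B$, which is $\RHom_B(I_i,B)=I_i^{-1}$. Hence it takes $\mathcal M_{\bar\beta}$ to $M_{\Delta\beta\Delta^{-1}}$, and Hochschild homology is invariant under conjugation.
\end{proof}

\subsection{A long exact sequence}

For a bimodule complex $M$, the Hochschild complex of $(\Lambda,eMe)$ is a subcomplex of that of $(B,M)$. Let $T(M)$, $H(M)$ and $K(M)$ be the homology of the subcomplex, the whole complex, and the quotient. Multiplication by $y$ on $M$ makes these graded $\F[y]$-modules, and there is a natural $\F[y]$-linear exact sequence
\begin{equation}\label{eq:les}
\cdots\to K_{j+1}(M)\xrightarrow{\ \partial_j\ }T_j(M)\to H_j(M)\to K_j(M)\to\cdots.
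\end{equation}
We abbreviate $H(M_\beta)$ to $H(\beta)$, and similarly for $T$ and $K$. Left and right multiplication by $y$ agree on each $I_i$, and hence on each $M_\beta$. So the trace property of Hochschild homology shows that the $\F[y]$-module $H(\beta)$ is a conjugacy invariant.

Since $eI_i=eB$, we have $eM_\beta\simeq eB$, and likewise $M_\beta e\simeq Be$. Thus $T(\beta)$ is $T:=\HH_*(\Lambda)$ for every $\beta$. The periodic bimodule resolution of $\Lambda$ computes $T$ as the homology of
\[
\Lambda\xleftarrow{\ 0\ }\Lambda\{1\}\xleftarrow{\ ny^{n-1}\ }\Lambda\{n\}\xleftarrow{\ 0\ }\Lambda\{n+1\}\xleftarrow{\ ny^{n-1}\ }\cdots.
\]
Let $[a,b]$ denote the cyclic $\F[y]$-module with one basis element in each weight $a,a+1,\dots,b$. Let $\epsilon_n\in\{0,1\}$ be the parity of $n$. Then
\begin{equation}\label{eq:T}
T_0=[0,n-1],\qquad T_{2l}=[\epsilon_n,n-1]\{ln\}\ \ (l\geq1),\qquad T_{2l+1}=[1,n-\epsilon_n]\{ln\}\ \ (l\geq0).
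\end{equation}
In particular $\dim T_j=2\nu$ for $j\geq1$.

For the trivial braid, $H(1)$ has dimension $n$ by Proposition~\ref{prop:HH}. It is therefore spanned by the classes of the $e_a$, in degree $0$ and weight $0$. Hence
\begin{equation}\label{eq:K1}
K_{j+1}(1)\cong T_j\qquad(j\geq1).
\end{equation}

Write $\beta\succeq\beta'$ if $\beta$ can be obtained from $\beta'$ by repeatedly inserting positive generators into braid words.

\begin{lemma}\label{lem:mono}
If $\beta\succeq\beta'$, there is a morphism $M_\beta\to M_{\beta'}$ inducing an isomorphism on $T$.
\end{lemma}

\begin{proof}
The inclusion $I_i\subset B$ gives a morphism $M_{\beta_1\sigma_i\beta_2}\to M_{\beta_1\beta_2}$ with cone $C=M_{\beta_1}\otimes S_{ii}\otimes M_{\beta_2}$. We have $eC\simeq eS_{ii}\otimes M_{\beta_2}=0$.
\end{proof}

Let $W=M_{\Delta^2}$. Let $R$ be the two-term complex
\[
(Be\otimes_\F eB)\{1\}\xrightarrow{\ y\otimes1+1\otimes y\ }Be\otimes_\F eB
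\]
in degrees $1$ and $0$.

\begin{lemma}\label{lem:twist}
$W$ is the ordinary tensor product $Be\otimes_\Lambda eB$, and there is an exact triangle $R\to W\to B[2]\{n\}$. Consequently, for every braid $\beta$,
\[
K_{j+2}(\Delta^2\beta)\cong K_j(\beta)\{n\}\qquad\text{and}\qquad\dim H(\Delta^2\beta)\leq\dim H(\beta)+4\nu.
\]
\end{lemma}

\begin{proof}
The bimodule $M_\Delta$ is an ideal $I$ containing $e$. We have $I_i^2=I_i$, and $\Delta$ has a reduced word beginning with any $\sigma_i$. So $I_iI=I$ for all $i<n$. The top of the left module $I$ is therefore a sum of copies of $S_n$, which gives $I=BeB$.

For $j\geq1$ we have $\Tor_j(I,I)=\Tor_{j+2}(B/I,B/I)=0$. The kernel of the surjection $Be\otimes_\Lambda eB\to I$ is annihilated by $e$, so $\Tor_0(I,-)$ vanishes on it. Hence $W=\Tor_0(I,I)\cong Ie\otimes_\Lambda eB=Be\otimes_\Lambda eB$. This is $H_0(R)$.

Taking the coefficient of $y^{n-1}$ in a product identifies $eB$ with the linear dual of $Be=X$. Thus $Be\otimes_\F eB\cong\End_\F(X)\{n-1\}$, and the differential of $R$ becomes the commutator with $y$. So $H_1(R)=\End_\Lambda(X)\{n\}=B\{n\}$, which gives the triangle.

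The complex $R\otimes M_\beta$ is built from two copies of $Be\otimes_\F eB$. On this bimodule, $T\to H$ is an isomorphism between two copies of $\Lambda$. So $K(R\otimes M_\beta)=0$, proving the first consequence. Also $T(R\otimes M_\beta)\cong H(R\otimes M_\beta)$ has dimension at most $2n$.

The connecting map $T_0(\beta)\to T_1(R\otimes M_\beta)$ of the triangle has rank at least $\dim T_0-\dim T_2=\epsilon_n$. It factors through the connecting map for $H$, which therefore also has rank at least $\epsilon_n$. Hence $\dim H(\Delta^2\beta)\leq\dim H(\beta)+2n-2\epsilon_n=\dim H(\beta)+4\nu$.
\end{proof}

\subsection{Split braids}

Fix $r<n$ and put $f=e_1+\dots+e_r$, so that $fBf=B^{(r)}$. For $b>r$ we have $fBe_b\cong fBe_r$ and $e_bBf\cong e_rBf$. Thus $fB$ and $Bf$ are projective over $B^{(r)}$.

\begin{lemma}\label{lem:corner}
If $\gamma\in\Br_r$, then $fM_\gamma\simeq M^{(r)}_\gamma\otimes_{B^{(r)}}fB$. In particular $fM_\gamma f\simeq M_\gamma^{(r)}$.
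\end{lemma}

\begin{proof}
For $i<r$ we have $S_{ii}\otimes_{B^{(r)}}fB=S_{ii}$, because $S_i\otimes_{B^{(r)}}fBe_b=0$ for $b>r$. Hence $I_i^{(r)}\otimes_{B^{(r)}}fB\cong fI_i=fB\otimes I_i$. So $fB$ intertwines the generators, and therefore also their inverses and products.
\end{proof}

The \emph{negative range} consists of all weights in negative degrees, together with the negative weights in degree $0$. In this range $H(\beta)\cong K(\beta)$, by~\eqref{eq:les} and~\eqref{eq:T}.

\begin{lemma}\label{lem:split}
Let $\gamma_1$ be a negative braid on the first $r$ strands, and $\gamma_2$ a negative braid on the last $n-r$ strands. In the negative range there is an isomorphism
\[
K(\gamma_1\gamma_2)\cong K^{(r)}(\gamma_1)\oplus K^{(n-r)}(\gamma_2),
\]
which is $\F[y]$-linear in negative degrees.
\end{lemma}

\begin{proof}
We may replace $K$ by $H$. The morphisms $B\to I_i^{-1}$ have shifts of $S_{ii}$ as cones. They give morphisms $B\to M_{\gamma_s}$, whose cones $C_s$ are iterated extensions of shifts of bimodules $S_{ab}$. Here $a,b<r$ for $s=1$, and $a,b>r$ for $s=2$.

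It follows that $C_1\otimes C_2=0$, so the cone of $B\to M_{\gamma_1}\otimes M_{\gamma_2}$ is $C_1\oplus C_2$. Since $H(1)$ lies in degree $0$ and weight $0$, in the negative range we get
\[
H(\gamma_1\gamma_2)\cong H(C_1)\oplus H(C_2)\cong H(\gamma_1)\oplus H(\gamma_2).
\]

For $a,b<r$, the resolutions~\eqref{eq:res} show that the natural map $\HH_*(B^{(r)},S_{ab})\to\HH_*(B,S_{ab})$ is an isomorphism. So the same holds for $\HH_*(B^{(r)},fC_1f)\to H(C_1)$. By Lemma~\ref{lem:corner}, $fC_1f$ is the cone of a morphism $B^{(r)}\to M^{(r)}_{\gamma_1}$. Thus $H(\gamma_1)\cong H^{(r)}(\gamma_1)$ in the negative range. The same argument applies to $\gamma_2$, after conjugating it into $\Br_{n-r}$.
\end{proof}

\subsection{The rank bound}

The next lemma says that a cancellation in~\eqref{eq:les} leaves classes behind at both ends.

\begin{lemma}\label{lem:overhang}
Let $\partial\colon U\to[a,b]$ be a map of graded $\F[y]$-modules that factors through $\bigoplus_s[a_s,b_s]$. Then
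\[
\dim\ker\partial+\dim\coker\partial\geq\min\Big\{b-a+1,\ \min_s\big((a_s-a)+(b_s-b)\big)\Big\}.
\]
\end{lemma}

\begin{proof}
This is clear if $\partial=0$. Otherwise choose a homogeneous $x$ with $\partial x\neq0$, of least possible weight $w\leq b$. The image of $x$ has a non-zero component in some $[a_s,b_s]$. Thus $\dim\coker\partial=w-a\geq a_s-a$. Also $y^tx\neq0$ for $w+t\leq b_s$, and $y^tx\in\ker\partial$ for $w+t>b$. So $\dim\ker\partial\geq b_s-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:akh}: the lower bound]
Mirroring preserves the rank, so assume $c(\beta)\geq k$. Write $\beta=\Delta^{2k}\alpha$, with $c(\alpha)\geq0$. By Lemma~\ref{lem:word}, after conjugation $\alpha$ has a word without $\sigma_{r_1}^{-1}$ for some $r_1$. Deleting every $\sigma_{r_1}$ from this word leaves a split braid, with blocks of $r_1$ and $r_2=n-r_1$ strands.

Any braid becomes positive after multiplication by enough full twists. So $\alpha\succeq\alpha_0$, where $\alpha_0$ consists of $p$ negative full twists on each block, for some $p>k$. Put $\beta_0=\Delta^{2k}\alpha_0$. By Lemma~\ref{lem:mono}, the map $\partial_j\colon K_{j+1}(\beta)\to T_j$ factors through $K_{j+1}(\beta_0)$.

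We compute this module. By Lemma~\ref{lem:twist} and~\eqref{eq:K1}, for $r\geq2$ and $j\geq1-2k$,
\[
K^{(r)}_j(\Delta_r^{-2p})\cong K^{(r)}_{j+2p}(1)\{-rp\}\cong T^{(r)}_{j+2p-1}\{-rp\}.
\]
A block with one strand contributes nothing. Now fix $1\leq i\leq k$ and put $l=k-i$. Lemmas~\ref{lem:twist} and~\ref{lem:split}, with~\eqref{eq:T}, give
\begin{align}
K_{2l+1}(\beta_0)&\cong\bigoplus_{r=r_1,r_2}[\epsilon_r,r-1]\{ln+i(n-r)\},\label{eq:odd}\\
K_{2l+2}(\beta_0)&\cong\bigoplus_{r=r_1,r_2}[1,r-\epsilon_r]\{ln+i(n-r)\}.\label{eq:even}
\end{align}
When $i=1$, we assert~\eqref{eq:even} only in weights less than $kn$.

Let $d_j=\dim\ker\partial_j+\dim\coker\partial_j$ for the braid $\beta$, so that $\dim H(\beta)=\sum_jd_j$. Apply Lemma~\ref{lem:overhang}. Comparing~\eqref{eq:odd} with $T_{2l}$ for $l\geq1$, and~\eqref{eq:even} with $T_{2l+1}$, the quantity $(a_s-a)+(b_s-b)$ equals
\[
(2i-1)(n-r)+\epsilon_r-\epsilon_n\qquad\text{and}\qquad(2i-1)(n-r)-\epsilon_r+\epsilon_n
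\]
respectively. If $r=n-1$, these are $2i-2\epsilon_n$ and $2i-2+2\epsilon_n$. If $r\leq n-2$, both are at least $2i$. Therefore
\[
d_{2l}\geq\min\{2\nu,2i-2\epsilon_n\}\quad(i\geq1),\qquad d_{2l+1}\geq\min\{2\nu,2i-2+2\epsilon_n\}\quad(i\geq2).
\]

Two end terms need adjusting. Since $T_0$ starts in weight $0$ rather than $\epsilon_n$, the bound for $d_0$ holds with an extra $\epsilon_n$. For $i=1$, equation~\eqref{eq:even} shows that $K_{2k}(\beta_0)$ vanishes in weight $(k-1)n+1$, the weight of the generator of $T_{2k-1}$. So $d_{2k-1}\geq1$, where the general pattern would give $2\epsilon_n$. Summing,
\[
\dim H(\beta)\geq\sum_{i=1}^k\big(\min\{2\nu,2i\}+\min\{2\nu,2i-2\}\big)+\epsilon_n+(1-2\epsilon_n)=F_n(k)+1-\epsilon_n.
\]
Proposition~\ref{prop:HH} completes the proof.
\end{proof}

\subsection{Braids of small rank}

We now ignore weights. Let $J=\Delta^2\Delta_{n-1}^{-2}$, the braid in which the last strand circles the others once. Let $\delta=\sigma_1\cdots\sigma_{n-2}\in\Br_{n-1}$.

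\begin{proposition}\label{prop:small}
For all $l\geq0$, $\dim H(J^l\delta)\leq2l^2+3$.
\end{proposition}

\begin{proof}
Put $f=1-e$ and $B'=fBf=B^{(n-1)}$. For a bimodule complex $M$, set $\rho(M)=\dim\HH_*(B',fMf)$. Since $fBe\cong fBe_{n-1}$, the resolution of $S_n$ in~\eqref{eq:res} gives an exact triangle
\begin{equation}\label{eq:tri}
Bf\otimes_{B'}fB\to B\to S_{nn}.
\end{equation}
Tensoring with $M$ and taking Hochschild homology yields
\begin{equation}\label{eq:A}
\dim H(M)\leq\rho(M)+\dim(S_n\otimes M\otimes S_n).
\end{equation}

Let $V=M_{\Delta_{n-1}^2}$. By Lemma~\ref{lem:twist}, both $fWf$ and $W^{(n-1)}$ are the ordinary tensor product of $fX$ with its dual over $\Lambda$. So $fWf\otimes_{B'}fB\simeq fV$ by Lemma~\ref{lem:corner}. Applying $fW\otimes-$ to~\eqref{eq:tri} gives a triangle $fV\to fW\to fW\otimes S_{nn}$. Tensor this with $Mf$ and take Hochschild homology over $B'$ to obtain
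\begin{equation}\label{eq:B}
\rho(W\otimes M)\leq\rho(V\otimes M)+\dim(S_n\otimes M\otimes Z),\qquad Z:=Bf\otimes_{B'}fW\otimes S_n.
\end{equation}

We next bound the error terms. Since $(S_n\otimes W^{\otimes i})e\simeq\F$, the complex $S_n\otimes W^{\otimes i}\otimes R$ is built from two copies of $eB$. By the triangle of Lemma~\ref{lem:twist} and induction, every complex $Y$ of left modules satisfies
\[
\dim(S_n\otimes W^{\otimes i}\otimes Y)\leq\dim(S_n\otimes Y)+2i\dim(eY).
\]
For $Y=S_n$ the right side is $2i+1$.

For $Y=Z$ we have $S_n\otimes Z=0$, because $S_nf=0$. Since $eBf\cong e_{n-1}B'$ and $e_{n-1}S_n=0$, we also have
\[
eZ\simeq e_{n-1}W\otimes S_n\simeq e_{n-1}R\otimes S_n.
\]
This is the cone of $y$ acting on $\Lambda/(y^{n-1})$, which has dimension $2$. So the right side is $4i$.

Finally, $S_n\otimes M_\gamma\simeq S_n$ for $\gamma\in\Br_{n-1}$, because $S_n\otimes S_i=0$ for $i\leq n-2$. Apply~\eqref{eq:B} to $M=M_\gamma\otimes W^{\otimes i}$ with $\gamma=\Delta_{n-1}^{-2(i+1)}\delta$. This gives $\rho(M_{J^{i+1}\delta})\leq\rho(M_{J^i\delta})+4i$. By~\eqref{eq:A},
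\[
\dim H(J^l\delta)\leq\rho(M_\delta)+2l(l-1)+(2l+1)=\rho(M_\delta)+2l^2+1.
\]

It remains to check that $\rho(M_\delta)\leq2$. For $n=2$ it is $1$. For $r=n-1\geq2$, Lemma~\ref{lem:corner} and Proposition~\ref{prop:HH} identify it with the rank of $\AKh(\widehat\delta,r-2)$ for the $r$-braid $\delta$. Only three kinds of resolution contribute: the braidlike one, those that differ from it at one crossing, and those that differ from it at two consecutive crossings. The complex is
\[
\F^r\to\F^{2(r-1)}\to\F^{r-2}.
\]
Its maps are given by the incidence matrices of paths with $r$ and $r-1$ vertices, so they have ranks $r-1$ and $r-2$. The homology has rank $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:akh}: the upper bound]
Let $l=\min\{k,\nu\}$ and $\beta=\Delta^{2(k-l)}J^l\delta$. This braid lies in $\Delta^{2k}\Br_{n-1}$, so $c(\beta)=k$. By Lemma~\ref{lem:twist} and Proposition~\ref{prop:small},
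\[
\dim H(\beta)\leq2l^2+3+4\nu(k-l)=F_n(k)+3.\qedhere
\]
\end{proof}

\section{Examples and Questions}\label{sec:ex}

\subsection{Small examples}
For a trefoil, $N$, $\iota$ and $\coh$ all vanish, so $r(\phi)=1$. The figure-eight knot has two unrotated boundary prongs and no interior fixed points, so $r(\phi)=3$. The identity map has $r(\phi)=m-\chi(\Sigma)=2g+2m-2$, so the lower bound for it in~\cite{BH} is an equality.

For the full twist on three strands, Lemma~\ref{lem:twist} gives $\rank\AKh(\widehat{\Delta^2},1)\leq3+4$. This agrees with the value $7$ computed over $\mathbb C$ in~\cite[Section 7.1]{BH}.

\subsection{Boundary twists and hyperbolic links}
Two further consequences can be read directly from Theorem~\ref{thm:formula}. The first decides the alternative left open in~\cite[Proposition 5.2]{BH}.

\begin{corollary}
Let $\phi'$ be $\phi$ composed with a positive Dehn twist about the $i$th boundary component, and suppose $c_i\geq0$. Then $r(\phi')=r(\phi)+2$ if $c_i>0$, or if the piece next to the $i$th collar is fixed and all its other adjacent annuli have positive twist. Otherwise $r(\phi')=r(\phi)$.
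\end{corollary}

\begin{corollary}\label{cor:pA}
If $\phi$ is freely isotopic to a pseudo-Anosov map with $t$ interior fixed points, then
\[
r(\phi)\geq m+z+t+2\sum_{i=1}^m\max\{\lceil|c_i|\rceil-1,0\}.
\]
\end{corollary}

\subsection{Questions}
Our examples attaining~\eqref{eq:main} are not hyperbolic.

\begin{question}
Is the bound of Corollary~\ref{cor:pA}, with $t=0$, attained by a pseudo-Anosov monodromy for every $(c_1,\dots,c_m)\in\Q^m$?
\end{question}

Theorem~\ref{thm:akh} stops short of the exact minimum.

\begin{question}
For given $n$ and $k$, which of $F_n(k),\dots,F_n(k)+3$ is the least rank of $\AKh(\widehat\beta,n-2)$ among $n$-braids with $|c(\beta)|\geq k$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AGW} D. Auroux, J. E. Grigsby and S. Wehrli, \emph{Sutured Khovanov homology, Hochschild homology, and the Ozsv\'ath--Szab\'o spectral sequence}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1303.1986.
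\bibitem{BHS} J. Baldwin, Y. Hu and S. Sivek, \emph{Khovanov homology and the cinquefoil}, J. Eur. Math. Soc. 27 (2025).
\bibitem{BNS} J. Baldwin, Y. Ni and S. Sivek, \emph{Floer homology and right-veering monodromy}, arXiv:2204.04093.
\bibitem{BVV} J. Baldwin and D. S. Vela-Vick, \emph{A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. 18 (2018).
\bibitem{BD} F. Binns and S. Dey, \emph{Rank bounds in link Floer homology and detection results}, preprint (2022).
\bibitem{BH} F. Binns and D. Hubbard, \emph{Fractional Dehn twist coefficients and rank bounds for categorified link invariants}, arXiv:2608.06201.
\bibitem{Ch} Z. Cheng, \emph{Khovanov and knot Floer homology of fibered positive links}, arXiv:2610.16539.
\bibitem{CC} A. Cotton-Clay, \emph{Symplectic Floer homology of area-preserving surface diffeomorphisms}, Geom. Topol. 13 (2009); arXiv:0807.2488.
\bibitem{FH} P. Feller and D. Hubbard, \emph{Braids with as many full twists as strands realize the braid index}, J. Topol. 12 (2019).
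\bibitem{FGRRW} R. Fenn, M. Greene, D. Rolfsen, C. Rourke and B. Wiest, \emph{Ordering the braid groups}, Pacific J. Math. 191 (1999).
\bibitem{Ga} R. Gautschi, \emph{Floer homology of algebraically finite mapping classes}, arXiv:math/0204032.
\bibitem{Ge} J. Geuenich, \emph{Tilting modules for the Auslander algebra of $K[x]/(x^n)$}, arXiv:1803.10707.
\bibitem{GS} P. Ghiggini and G. Spano, \emph{Knot Floer homology of fibred knots and Floer homology of surface diffeomorphisms}, arXiv:2201.12411.
\bibitem{HM} M. Hedden and T. Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. 324 (2018).
\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).
\bibitem{IZ} O. Iyama and X. Zhang, \emph{Classifying $\tau$-tilting modules over the Auslander algebra of $K[x]/(x^n)$}, arXiv:1602.05037.
\bibitem{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
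\bibitem{KS} M. Khovanov and P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).
\bibitem{MS} V. Mazorchuk and C. Stroppel, \emph{Projective-injective modules, Serre functors and symmetric algebras}, J. Reine Angew. Math. 616 (2008).
\bibitem{Ni} Y. Ni, \emph{Knot Floer homology and fixed points}, arXiv:2201.10546.
\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).
\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).
\bibitem{Pl} O. Plamenevskaya, \emph{Braid monodromy, orderings and transverse invariants}, Algebr. Geom. Topol. 18 (2018).
\bibitem{Ro} L. Rozansky, \emph{An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. 225 (2014).
\bibitem{Vi} R. S. Vidyarthi, \emph{Knot Floer homology of boundary Dehn twists}, arXiv:2609.13097.
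\end{thebibliography}

\end{document}
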